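\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Matrix lattice models that are consistent around a cube\\
without the tetrahedron property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hietarinta's lattice equation is consistent around a cube but lacks the
tetrahedron property. We study all such equations for a $p\times q$
matrix field, $p,q\ge2$, that are fractional-linear in each corner, with
arbitrary matrix coefficients. We prove that each of them is either
linear or, up to transposition, a matrix version of Hietarinta's equation
that is linearized by a Hopf--Cole transformation. For nondegenerate
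$N\times N$ equations we find the exact consistency condition on the
noncommuting lattice parameters. Its solutions include new models attached
to algebraic curves of every genus $g$, with $2N-g$ parameters in each
direction. Hietarinta's equation is the case $N=1$, $g=0$.
\end{abstract}

\section{Introduction}
Consistency around a cube (CAC) is now a standard test of integrability
for difference equations on a square lattice \cite{NW,BS1}. It supplies a
candidate Lax pair \cite{BS1,N2}, and it makes sense for noncommuting
fields as well \cite{BS2}. The main classification results, however,
concern scalar fields, and most of them need an extra hypothesis, the
tetrahedron property. Here we find out what happens without that
hypothesis when the field is a matrix.

Let $x$ be a complex $p\times q$ matrix at each lattice point. Lattice
shifts are written as bracketed subscripts, with $x_{[0]}=x$. We identify
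$x$ with the subspace of $V=\C^{p+q}$ spanned by the columns of
$X=\binom{x}{1}$, and denote this subspace by $X$ too. Then $GL(V)$ acts by
the fractional-linear maps $x\mapsto(ax+b)(cx+d)^{-1}$. Transposition of
$x$ amounts to replacing $X$ by its annihilator in $V^*$.

By a {\em model} we mean a rational map
\begin{equation}\label{map}
x_{[12]}=F(x,x_{[1]},x_{[2]};\alpha_1,\alpha_2),
\end{equation}
where the lattice parameters $\alpha_i$ run over an irreducible variety of
any dimension, such that for generic values of the arguments:
\begin{itemize}
\item[(A)] $F$ is an invertible fractional-linear function of each of
$x,x_{[1]},x_{[2]}$.
\item[(B)] $F$ is unchanged when $(x_{[1]},\alpha_1)$ and
$(x_{[2]},\alpha_2)$ are exchanged.
\item[(C)] If \eqref{map} is imposed on all faces of a cube, the three
values of $x_{[123]}$ obtained from $x,x_{[1]},x_{[2]},x_{[3]}$ agree.
\end{itemize}
Condition (A) is the matrix form of multi-linearity, (B) says that the
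equation does not depend on the order in which the directions are named,
and (C) is CAC. No other symmetry is assumed. The model has the
{\em tetrahedron property} if $x_{[123]}$ is independent of $x$.

Three familiar examples, the first two from \cite{BS2}, are:
\begin{enumerate}
\item Cross-ratio:
$\alpha_1(x_{[12]}-x_{[1]})(x_{[1]}-x)^{-1}
=\alpha_2(x_{[12]}-x_{[2]})(x_{[2]}-x)^{-1}$.
\item Hirota:
$x_{[12]}=(\alpha_1x_{[2]}-\alpha_2x_{[1]})
(\alpha_2x_{[2]}-\alpha_1x_{[1]})^{-1}x$.
\item Wave equation: $x_{[12]}=x_{[1]}+x_{[2]}-x$.
\end{enumerate}
The first two have the tetrahedron property and the third does not.

\section{Searching for consistent matrix lattices}
Scalar equations with the tetrahedron property were classified by Adler,
Bobenko and Suris \cite{ABS} and, without symmetry assumptions, by Boll
\cite{Boll}. For scalar equations with nondegenerate biquadratics the
property is automatic \cite{ABS2}. Hietarinta \cite{H} showed that it can
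fail, by finding the CAC equation
\begin{equation}\label{Hscalar}
\frac{x+e_2}{x+e_1}\,\frac{x_{[12]}+o_2}{x_{[12]}+o_1}=
\frac{x_{[1]}+e_2}{x_{[1]}+o_1}\,\frac{x_{[2]}+o_2}{x_{[2]}+e_1}.
\end{equation}
It was linearized by Ramani, Joshi, Grammaticos and Tamizhmani \cite{RJGT}
(see also \cite{At,GS}) and related to incidence geometry by Adler
\cite{Ad}. Further scalar searches without the tetrahedron assumption are
in \cite{H2,H3}. For noncommuting fields, Bobenko and Suris \cite{BS2}
gave the examples above and posed the classification problem. Other
multi-component examples are in \cite{Kels,ZKZ}, but we know of no
classification for matrix fields. Our first result is the following.

\begin{theorem}\label{T1}
Let $p,q\ge2$. Every model satisfies at least one of the following.
\begin{itemize}
\item[(i)] It has the tetrahedron property.
\item[(ii)] After one constant fractional-linear change of the field it is
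linear:
\[
x_{[12]}=A_0xB_0+A_1x_{[1]}B_1+A_2x_{[2]}B_2+C .
\]
\item[(iii)] After transposition if necessary, there are surjective linear
maps $E_i,O_i:V\to\C^q$ depending only on $\alpha_i$, and linear maps
$\Phi_{ij}$ depending only on $\alpha_i,\alpha_j$, such that the system
\begin{equation}\label{lin}
O_iv_{[i]}=E_iv,\qquad v_{[ij]}=\Phi_{ij}(v,v_{[i]},v_{[j]})
\end{equation}
for a field $v\in V$ is consistent around a cube. The subspace $X_{[ij]}$
consists of the vectors $v_{[ij]}$ obtained from $v\in X$,
$v_{[i]}\in X_{[i]}$, $v_{[j]}\in X_{[j]}$.
\end{itemize}
\end{theorem}

The first equation of \eqref{lin} is imposed on every edge. We call data
{\em admissible} if they satisfy it. The map $\Phi_{ij}$ is defined on
admissible triples, and its value satisfies the equations on the other two
edges of the face. In case (iii) the generic solution is therefore
$x=\xi\eta^{-1}$, where the $q$ columns of $\binom\xi\eta$ solve a linear
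system with constant coefficients. Eliminating $\eta$ gives
\begin{equation}\label{H}
(O_2X_{[12]})^{-1}E_2X_{[1]}\,(O_1X_{[1]})^{-1}E_1X=
(O_1X_{[12]})^{-1}E_1X_{[2]}\,(O_2X_{[2]})^{-1}E_2X .
\end{equation}
For $p=q=1$, $E_i=(1,e_i)$, $O_i=(1,o_i)$ this is \eqref{Hscalar}.

The proof borrows from \cite{ABS2} the idea of comparing the structures
that two faces induce on their common edge, although the structures here
are not biquadratics. The edge equation in \eqref{lin} is the matrix form
of the conservation law seen on the diagonal of the Lax matrix of
\cite{H}. Geometrically, it is akin to cutting a discrete line congruence
by a hyperplane \cite{DSM}.

\paragraph{Conventions.}
All statements refer to generic values of the variables, and $\propto$
means equality up to a nonzero scalar function. We often use the fact that
two linear maps of rank at least two are proportional if their values on
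generic vectors are. In particular, they are proportional if their
restrictions to a generic $q$-dimensional subspace are.

The tangent space at $X$ is $\Hom(X,V/X)$. We write $A\otimes B$ for the
map $u\mapsto AuB$. If it is nonzero, it determines $A$ and $B$ up to
scalars. By (A), the linearization of \eqref{map} is
\[
\delta x_{[12]}=\sum_{c=0,1,2}A_c\,\delta x_{[c]}\,B_c ,
\]
with isomorphisms $B_c:X_{[12]}\to X_{[c]}$. Put $B_{12}=1$ and call
\[
\varphi_{c\to c'}=B_{c'}B_c^{-1}:X_{[c]}\to X_{[c']}
\]
the {\em transport} induced by the face. It is defined up to a scalar.

\begin{lemma}\label{L1}
Let $p,q\ge2$, and let $X\mapsto L(X)\in PGL(V)$ be a rational map such
that $X\mapsto L(X)Z$ is invertible and fractional-linear for generic
subspaces $Z$ of dimension $q$. Then
\[
L^{-1}dL=U\,dx\,W\quad\text{modulo scalars},
\]
with $U:V/X\to V$ injective and $W:V\to X$ surjective. The subspaces
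$\im U$ and $\ker W$ do not depend on $X$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and
quotient bundle on the Grassmannian of the subspaces $Z$. Fix $X$. Then
$L^{-1}dL$ assigns a vector field to each $\delta x$, so it is a section of
$\Hom(V/X,\mathcal Q)\otimes\Hom(\mathcal S,X)$. By hypothesis this
section has tensor rank one at a generic point. It therefore factors
through a line bundle, and is the product of a section of
$\Hom(V/X,\mathcal Q)(j)$ and a section of $\Hom(\mathcal S,X)(-j)$ for
some integer $j$.

The bundles $\mathcal Q(-1)=\Lambda^{p-1}\mathcal Q^*$ and
$\mathcal S^*(-1)=\Lambda^{q-1}\mathcal S$ have no nonzero sections.
Indeed, for $p,q\ge2$ they are subbundles of trivial bundles, and no
nonzero vector lies in all their fibres. Hence $j=0$. Since
$H^0(\mathcal Q)=V$ and $H^0(\mathcal S^*)=V^*$, the two factors are
linear maps $U$ and $W$. They have full rank because $X\mapsto L(X)Z$ is
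invertible.

Lift $L$ locally to $SL(V)$ and write $L^{-1}dL=U\,dx\,W+\tau$ with a
scalar 1-form $\tau$. Applying the Maurer--Cartan equation to a local
section $s$ of $\ker W$ gives
\[
U\,(dx\wedge W ds)=-d\tau\;s .
\]
If $\im U\ne\ker W$, choose $s\notin\im U$ to get $d\tau=0$. If
$\im U=\ker W$, then $U\,dx\,W$ is traceless and $\tau=0$. In both cases
$dx\wedge Wds=0$ for all $s$. By Cartan's lemma, the components of $Wds$
lie in the span of the entries of each row of $dx$. There are at least two
rows, so $Wds=0$ and $\ker W$ is constant. Transposition gives the claim
for $\im U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $i=1,2$ let $L_i=L(x,x_{[i]};\alpha_i,\alpha_3)$ be the matrix of the
map $x_{[3]}\mapsto x_{[i3]}$. By the lemma,
\[
L_i^{-1}dL_i=U\,dx\,W+U'dx_{[i]}W'\quad\text{modulo scalars},
\]
and the transports of the face $i3$ are
\begin{equation}\label{transp}
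\varphi_{3\to0}\propto W|_{X_{[3]}},\qquad
\varphi_{3\to i}\propto W'|_{X_{[3]}},\qquad
\varphi_{3\to i3}\propto L_i|_{X_{[3]}} .
\end{equation}
Condition (C) gives $L_{2[1]}L_1\propto L_{1[2]}L_2$. Hence
\begin{equation}\label{dLax}
L_1^{-1}dL_1+L_1^{-1}\big(L_{2[1]}^{-1}dL_{2[1]}\big)L_1
-(1\leftrightarrow2)\quad\text{is a scalar}.
\end{equation}

Put $u_c=A_c\delta x_{[c]}B_c$ for $c=0,1,2$, and
$u_{12}=-\delta x_{[12]}$. We view these as $p\times q$ matrices, subject
only to $\sum u_c=0$. Expression \eqref{dLax} has eight terms
$\Theta_c^iu_c$, where $c$ is a corner of the face 12 and $i$ is the
direction of the edge at $c$ from which the term comes. Each has the form
$\Theta_c^i=U_c^i\otimes W_c^i$, with $U_c^i:\C^p\to V$ injective and
$W_c^i:V\to\C^q$ surjective. None depends on $x_{[3]}$. We claim that
\begin{equation}\label{Sigma}
U_c^1\otimes W_c^1+U_c^2\otimes W_c^2\quad
\text{is the same for all four corners } c .
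\end{equation}
By \eqref{dLax}, the difference of two such sums is a map
$u\mapsto\ell(u)1$ with $\ell$ linear. As an element of
$\Hom(\C^p,V)\otimes\Hom(V,\C^q)$, this map has tensor rank $p+q$ times
the matrix rank of $\ell$. It is also a sum of four decomposable terms.
So $\ell\ne0$ would force $p+q=4$ and $\ell$ of rank one, and the four
$U$'s involved would then have rank one. This contradicts injectivity and
proves \eqref{Sigma}.

By \eqref{transp}, each of the identities
\begin{equation}\label{three}
W_0^1\propto W_0^2,\qquad W_0^1\propto W_1^1,\qquad W_0^2\propto W_2^2
\end{equation}
says that the two faces meeting in one of the edges at $x$ induce the same
transport along it. By (B) these three identities are equivalent. By
transposition, so are the corresponding three for $U$.

\medskip\noindent
{\em Case 1: \eqref{three} holds, possibly after transposition.}
Then $W$ is, up to a scalar, independent of $x_{[i]}$ and $\alpha_i$. By
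the lemma its kernel is independent of $x$ as well. So
$W\propto w_3(X)O_3$, with a surjection $O_3=O(\alpha_3):V\to\C^q$ and an
isomorphism $w_3(X):\C^q\to X$. Also $\ker W'=\ker O_3$, by
\eqref{three}. For an edge from $X$ to $Y$ in direction $i$, the transport
from $Y$ back to $X$ is thus
\begin{equation}\label{back}
\propto w_i(X)\,O_i|_Y ,
\end{equation}
at least for the two edges of a face that start at $x$.

From \eqref{Sigma} and \eqref{three} we get $W_1^2\propto W_1^1$, that is,
\[
w_3(X_{[1]})\,O_3L_1\propto W' .
\]
Hence $L_1$ preserves $\ker O_3$. Restricting to $X_{[3]}$ proves
\eqref{back} for the edge $(x_{[1]},x_{[13]})$ of the face 13, and (B)
gives it for the edge $(x_{[3]},x_{[13]})$. On the latter edge it reads
$w_1(X_{[3]})O_1L_1|_{X_{[3]}}\propto1$. Therefore $O_1L_1$ is
proportional to a surjection $E_1=E(\alpha_1)$ that is independent of
$x,x_{[1]},\alpha_3$, and $w_1(X)\propto(E_1|_X)^{-1}$. The transport
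along every edge is then proportional to
\begin{equation}\label{phi}
\varphi_i=(O_i|_Y)^{-1}E_i|_X .
\end{equation}

Choose $E$ and $O$ rational in $\alpha$, and normalize $L_i$ by
$O_iL_i=E_i$. Then $E_iL_i^{-1}dL_i=0$. For a variation of rank one, the
scalar part of $L_i^{-1}dL_i$ contributes a multiple of $E_i$ to this
expression, while the rest has rank at most one. As $q\ge2$, the scalar
part vanishes:
\begin{equation}\label{exact}
dL_i=L_i\,(U\,dx\,W+U'dx_{[i]}W').
\end{equation}

Take an admissible triple $v\in X$, $v_{[1]}\in X_{[1]}$,
$v_{[3]}\in X_{[3]}$, and put $v_{[13]}=L_1v_{[3]}$. By \eqref{transp},
$Wv_{[3]}\propto v$ and $W'v_{[3]}\propto v_{[1]}$. So \eqref{exact} shows
that $v_{[13]}$ does not change when $X$ and $X_{[1]}$ vary among the
subspaces containing $v$ and $v_{[1]}$. It is therefore a rational function
$\Phi_{13}$ of the triple alone. This function is linear on a generic
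$q$-dimensional space of admissible triples. Since $q\ge2$, it is additive
on generic pairs, and hence linear.

By construction $O_1v_{[13]}=E_1v_{[3]}$. The transports around a face
compose to a scalar, so $O_3v_{[13]}\propto E_3v_{[1]}$. Both sides are
linear in the triple, so the factor is a constant
$h(\alpha_1,\alpha_3)$. Thus
$\varphi_i\varphi_j=h(\alpha_i,\alpha_j)\varphi_j\varphi_i$ on each face.

It remains to see that $h=1$. Since $L_i$ restricts to $\varphi_i$ on
$X_{[3]}$, we have
$L_{1[2]}L_2=h(\alpha_1,\alpha_2)L_{2[1]}L_1$. By \eqref{exact}, the
restriction of $L_i$ to the invariant subspace $\ker O_3$ is independent
of the fields. Call it $M(\alpha_i)$, with $\alpha_3$ fixed. Then
\[
M(\alpha_1)M(\alpha_2)=h(\alpha_1,\alpha_2)\,M(\alpha_2)M(\alpha_1).
\]
Taking determinants gives $h^p=1$, so $h$ is constant. Setting
$\alpha_1=\alpha_2$ gives $h=1$. The transport \eqref{phi} is therefore
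path independent on the cube, and it extends generic admissible data to a
solution of \eqref{lin} on the whole cube. By linearity all admissible
data extend. This is (iii).

\medskip
From now on neither \eqref{three} nor its analogue for $U$ holds. The
tensor \eqref{Sigma} then has rank two. So for each $c$ the pair
$U_c^1,U_c^2$ is a basis of one and the same plane in $\Hom(\C^p,V)$, and
likewise for $W$.

\medskip\noindent
{\em Case 2: $\im U_0^1\ne\im U_0^2$, possibly after transposition.}
Let square brackets denote reduction modulo $X_{[3]}$, and put
$R=[U_0^1]^{-1}[U_0^2]$. Then $[U_c^i]=[U_0^1]\,l_c^i(R)$, where the
polynomials $l_c^i(t)$ have degree at most one and do not depend on
$x_{[3]}$. In particular $l_0^1=1$ and $l_0^2=t$.

Take any $u_0$ and $\delta x_{[3]}=0$, and choose $u_1,u_2$ so that
$\delta x_{[13]}=\delta x_{[23]}=0$. The top face gives
$\delta x_{[123]}=0$. So on each of the four edges of the face 12, the two
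terms $\Theta_c^iu_c$ cancel as maps $X_{[3]}\to V/X_{[3]}$. This
expresses $u_{12}$ through $u_0$ in two ways. Comparing left factors, we
find that $r(R)$ is a scalar matrix for generic $x_{[3]}$, where
\[
r=\frac{l_0^1\,l_1^2\,l_2^2\,l_{12}^1}{l_0^2\,l_1^1\,l_2^1\,l_{12}^2}.
\]

We show that $r$ is constant. Choose coordinates in which
$U_0^1=\binom10$ and a generic $X_{[3]}$ is $\binom01$. Then
$U_0^2=\binom{R_0}{T}$ with $T\ne0$, and $R=R_0-x_{[3]}T$. So $R$ takes
the values $R_0-s\sigma$, with a fixed row $\sigma\ne0$ and an arbitrary
column $s$. For these values
\[
\det(t-R)=\det(t-R_0)+\sigma\operatorname{adj}(t-R_0)\,s .
\]
Suppose $r$ is not constant. The spectrum of $R$ lies in a single fibre of
$r$, so these polynomials form a set of dimension at most one. The
coefficients of $t^{p-1}$ and $t^{p-2}$ then show that $\sigma R_0$ is a
multiple of $\sigma$. Hence $\ker\sigma$ is invariant under $R$, and $R$
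has an eigenvalue independent of $s$. This fixes the fibre and leaves
finitely many spectra, contradicting $\tr R=\tr R_0-\sigma s$.

Since $r$ is constant, $U_0^2$ is proportional to one of
$U_0^1,U_1^2,U_2^2,U_{12}^1$. The first and third are excluded by
assumption. If $U_0^2\propto U_1^2$, then \eqref{Sigma} for $c=0,1$,
reduced modulo $U_0^2$, gives $W_0^1\propto W_1^1$, which is also
excluded. Hence $U_0^2\propto U_{12}^1$, and by symmetry
$U_0^1\propto U_{12}^2$. Now \eqref{Sigma} gives
$\Theta_0^1=\Theta_{12}^2$.

Finally vary $x$ alone, so that $u_1=u_2=0$ and $u_{12}=-u_0$. The
logarithmic variation of $L_{2[1]}L_1$ is
$\Theta_0^1u_0+\Theta_{12}^2u_{12}=0$ modulo scalars. So $x_{[123]}$ does
not change, and (i) holds.

\medskip\noindent
{\em Case 3: $\im U_0^1=\im U_0^2=I$ and $\ker W_0^1=\ker W_0^2=J$.}
These subspaces are independent of $x_{[i]},\alpha_i$ for $i=1,2$, and by
the lemma also of $x$. So $I=I(\alpha_3)$ and $J=J(\alpha_3)$. All
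$U_c^i$ have image $I$ and all $W_c^i$ have kernel $J$. For $c=1$ this
says that $\im U'=I$, that $\ker W'=J$, and that $L_1$ preserves $I$ and
$J$.

Now read the face 13 in the other direction, using the matrix
$\tilde L=L(x,x_{[3]};\alpha_3,\alpha_1)$ and its factor $\tilde W'$. By
\eqref{transp}, $\varphi_{13\to3}$ is a restriction of
$\tilde W'\tilde L^{-1}$. This map depends on the fields $x,x_{[3]}$ only
and has kernel $J(\alpha_1)$. Let $\pi$ be the projection of $V$ onto
$V/J(\alpha_1)$. Since $\varphi_{3\to13}\propto L_1|_{X_{[3]}}$, the map
$\pi L_1$ is independent of $x_{[1]}$ up to a scalar. So
$\pi L_1U'\delta x_{[1]}W'$ is a multiple of $\pi L_1$, which has rank
$q\ge2$. Taking $\delta x_{[1]}$ of rank one gives $\pi L_1U'=0$. Hence
$I(\alpha_3)=J(\alpha_1)$, and $I=J$ is a single subspace, independent of
all parameters.

Move this subspace to the span of $\binom10$. Then $L_1$ acts on $x_{[3]}$
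by an affine map and $L_1^{-1}dL_1$ is a translation, so the linear part
is constant. With (B) this gives
$F=A_1x_{[1]}B_1+A_2x_{[2]}B_2+C(x)$. Computed from the top face,
$x_{[123]}$ is affine in $x_{[1]}$. Computed from the face 23 at
$x_{[1]}$, it is $C(x_{[1]})$ plus affine terms. So $C$ is affine, and by
(A) we have (ii).
\end{proof}

Alternative (ii) is not covered by the other two. Let each entry of a
$2\times2$ matrix obey the CAC equation \cite{At}
\[
(o_1-o_2)y_{[12]}=(o_1-e_2)y_{[1]}+(e_1-o_2)y_{[2]}-(e_1-e_2)y ,
\]
taking the parameters entry by entry from
\[
e_i=\begin{pmatrix}t_i^2&t_i\\t_i&t_i\end{pmatrix},\qquad
o_i=\begin{pmatrix}\lambda^2t_i^2&\lambda t_i\\-\lambda t_i&-t_i\end{pmatrix},
\]
with generic fixed $\lambda$. After dividing the $(1,1)$ equation by
$t_1+t_2$, all four coefficient arrays have rank one, so this is a model.
In the $(1,2)$ entry, $\partial y_{[123]}/\partial y=-(\lambda+1)/\lambda^2$
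is nonzero. The transport $\varphi_{0\to1}$ depends on $t_2$, both before
and after transposition, which is impossible in (iii).

\section{The new models}
We now take $p=q=N\ge1$. Call the parameters $E_i,O_i$
{\em nondegenerate} if, for $i\ne j$, each of $\ker E_i,\ker O_i$ is
complementary to each of $\ker E_j,\ker O_j$. The edge equations
\begin{equation}\label{face}
O_iv_{[ij]}=E_iv_{[j]},\qquad O_jv_{[ij]}=E_jv_{[i]}
\end{equation}
then determine $\Phi_{ij}$, and \eqref{H} is the whole model.

To check (A), let $Y_i$ be the right inverse of $O_i$ with image
$X_{[i]}$. Then $X_{[12]}=GX=LX_{[2]}$, with the invertible matrices
\begin{equation}\label{GL}
G=\binom{O_1}{O_2}^{-1}\binom{E_1Y_2E_2}{E_2Y_1E_1},\qquad
L=\binom{O_1}{O_2}^{-1}\binom{E_1}{E_2Y_1E_1X(E_2X)^{-1}O_2}.
\end{equation}

For a square model arising from Case 1 above, nondegeneracy follows as
soon as \eqref{face} determines $v_{[12]}$, that is, as soon as
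$\ker O_1\cap\ker O_2=0$. Indeed, $L$ maps $\ker E_1$ onto $\ker O_1$ and
preserves $\ker O_2$, while $G$ annihilates $\ker E_1\cap\ker E_2$.

A constant change of the field brings the parameters to the form
$E_i=c_i(1,e_i)$, $O_i=(1,o_i)$, with $N\times N$ matrices $c_i,e_i,o_i$.
Then \eqref{H} reads
\begin{align}
&(x_{[12]}+o_2)^{-1}c_2(x_{[1]}+e_2)\,(x_{[1]}+o_1)^{-1}c_1(x+e_1)
\nonumber\\
&\qquad=(x_{[12]}+o_1)^{-1}c_1(x_{[2]}+e_1)\,
(x_{[2]}+o_2)^{-1}c_2(x+e_2).\label{Hchart}
\end{align}
Unlike \eqref{Hscalar}, this is not consistent for all parameter values.

\begin{theorem}\label{T2}
With nondegenerate parameters, \eqref{H} is consistent around a cube if
and only if
\begin{equation}\label{crit}
M_iM_j=M_jM_i,\qquad M_i=(O_i|_Z)^{-1}E_i|_Z ,
\end{equation}
for $Z=\ker E_k$ and $Z=\ker O_k$, whenever $\{i,j,k\}=\{1,2,3\}$.
Equivalently, the constants $x=-e_k$ and $x=-o_k$ solve \eqref{Hchart} in
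the plane $ij$. In that case $x_{[123]}$ is an invertible
fractional-linear function of $x$, so the tetrahedron property fails.
\end{theorem}

\begin{proof}
Equation \eqref{H} says that the maps \eqref{phi} commute around a face.
So it is CAC exactly when all admissible data
$v,v_{[1]},v_{[2]},v_{[3]}$ extend to a solution of the twelve edge
equations. The data that extend form a linear subspace. We test it on two
kinds of data, for each $k$.

First let $v\in Z=\ker E_k$, $v_{[i]}=M_iv$, $v_{[j]}=M_jv$, $v_{[k]}=0$.
Then \eqref{face} gives $v_{[ik]}=v_{[jk]}=v_{[123]}=0$, and the one
remaining edge equation is $v_{[ij]}\in Z$.

Next let $v=v_{[i]}=v_{[j]}=0$ and $v_{[k]}\in Z=\ker O_k$. Then
$v_{[ij]}=0$, $v_{[ik]}=M_iv_{[k]}$, $v_{[jk]}=M_jv_{[k]}$, and the
remaining equation is $v_{[123]}\in Z$.

In both cases a face has corners $z,M_iz,M_jz$ in $Z$, and its fourth
corner must lie in $Z$. By \eqref{face} this happens exactly when
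$M_iM_jz=M_jM_iz$. So \eqref{crit} is necessary. It is also sufficient,
because the test data span all admissible data: those of the second kind
span the data with $v=0$, and $\ker E_1+\ker E_2=V$.

For fixed $X_{[1]},X_{[2]},X_{[3]}$ we have $v_{[i]}=Y_iE_iv$. So
$v_{[123]}=G'v$ with $G'$ linear, and $X_{[123]}=G'X$. For $i=1,2$ replace
$Y_i$ by $Y_i+tz_i$, where $z_i:\C^N\to\ker O_i$ is an isomorphism. By the
second test, $G'$ changes by $t(z_1'E_1+z_2'E_2)$, where the
$z_i':\C^N\to\ker O_i$ are again isomorphisms. The map
$z_1'E_1+z_2'E_2$ is invertible by nondegeneracy. Hence $G'$ is
generically invertible.
\end{proof}

For $N=1$ condition \eqref{crit} is empty, which explains the consistency
of \eqref{Hscalar}. For $N>1$ we solve it using the classical relation
between determinantal curves, line bundles and commuting operators
\cite{Be,LKMV}. Define the {\em spectral curve}
$\Gamma\subset\mathbb P^1\times\mathbb P^1$, of bidegree $(N,N)$, by
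\begin{equation}\label{Gamma}
\det\binom{\rho_1O_1-E_1}{\rho_2O_2-E_2}=0 .
\end{equation}

\begin{theorem}\label{T3}
Let $\cC$ be a smooth connected projective curve of genus $g$, and $\cL$ a
line bundle of degree $2N+g-1$ on it. For $i=1,2,3$ let $\rho_i$ be a
rational function with divisor $D_i'-D_i$, where $D_i,D_i'$ are effective
of degree $N$. Assume for $i\ne j$ that $D_i+D_i'$ and $D_j+D_j'$ have
disjoint supports and that $H^0(\cL(-D_i-D_j))=0$. Put $V^*=H^0(\cL)$,
take a basis of $H^0(\cL(-D_i))$ as the rows of $O_i$, and put
$E_i=\rho_iO_i$. Then the parameters are nondegenerate and \eqref{H} is
consistent around a cube.

Conversely, every nondegenerate consistent triple of parameters with
smooth $\Gamma$ arises in this way, with $\cC=\Gamma$.
\end{theorem}

\begin{proof}
The bundle $\cL(-D_i-D_j)$ has degree $g-1$ and no sections, so its $H^1$
vanishes too. Hence $h^0(\cL)=2N$ and $h^0(\cL(-D_i))=N$. The rows of
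$E_i$ form a basis of $H^0(\cL(-D_i'))$. Two row spaces from different
directions meet in the space of sections of a bundle isomorphic to
$\cL(-D_i-D_j)$. This gives nondegeneracy.

The spaces $Z=\ker O_k$ and $Z=\ker E_k$ are dual to $H^0(\cL|_D)$, with
$D=D_k$ and $D=D_k'$ respectively. For $i\ne k$ the function $\rho_i$ is
regular on $D$, and $M_i$ is the transpose of multiplication by $\rho_i$.
So \eqref{crit} holds.

For the converse, the rows of the matrix in \eqref{Gamma} define an exact
sequence
\[
0\to\cO(-1,0)^N\oplus\cO(0,-1)^N\to V^*\otimes\cO\to\cL\to0 .
\]
Since $\Gamma$ is smooth, the matrix has corank one along it, and $\cL$ is
a line bundle on $\Gamma$. The sequence gives $H^0(\cL)=V^*$,
$H^1(\cL)=0$ and $H^0(\cL(-1,-1))=0$. In particular
$\deg\cL=2N+g-1$. For $i=1,2$ we have $E_i=\rho_iO_i$ on $\Gamma$. So the
rows of $O_i$ vanish on the polar divisor $D_i$ of $\rho_i$, and by the
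dimension count above they form a basis of $H^0(\cL(-D_i))$.

Now let $Z=\ker O_3$, and let $\cL'\subset\cL$ be the subsheaf generated
by the rows of $O_3$. Then $\cL/\cL'$ is the quotient of $Z^*\otimes\cO$
by the rows of $\rho_1-M_1$ and $\rho_2-M_2$. Because the $M_i$ commute,
this is $Z^*$ itself, a module of length $N$. So $\cL'=\cL(-D_3)$ with
$\deg D_3=N$. The map $H^0(\cL)\to H^0(\cL/\cL')$ is restriction to $Z$,
so the rows of $O_3$ form a basis of $H^0(\cL')$. In the same way the
rows of $E_3$ generate a subsheaf $\cL(-D_3')$ with $\deg D_3'=N$.

At a generic point of $\Gamma$ let $\psi$ span the kernel of the matrix in
\eqref{Gamma}. There is a unique $\chi\in V$ with
\[
(\rho_1O_1-E_1)\chi=0,\qquad O_3\chi=E_3\psi .
\]
Take the data $v=\psi$, $v_{[1]}=\rho_1\psi$, $v_{[2]}=\rho_2\psi$,
$v_{[3]}=\chi$. Then $v_{[12]}=\rho_1v_{[2]}$ and
$v_{[13]}=\rho_1v_{[3]}$, so $v_{[123]}=\rho_1v_{[23]}$. By consistency
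$(\rho_1O_1-E_1)v_{[23]}=0$, and also $O_3v_{[23]}=\rho_2E_3\psi$.
Uniqueness gives $v_{[23]}=\rho_2\chi$, so $(\rho_2O_2-E_2)\chi=0$.
Hence $\chi=\rho_3\psi$ for a rational function $\rho_3$. This means
$E_3=\rho_3O_3$ on $\Gamma$, and the divisor of $\rho_3$ is $D_3'-D_3$.

Finally, two row spaces from different directions are complementary in
$V^*$, and $V^*$ generates $\cL$. This gives the disjointness and
vanishing conditions.
\end{proof}

Fix any $\cC$, any $N\ge2g+1$ and any $\cL$ of degree $2N+g-1$. The
rational functions of degree $N$ on $\cC$ form an irreducible variety of
dimension $2N+1-g$, and generic triples of them satisfy the hypotheses of
Theorem \ref{T3}. Multiplying $\rho_i$ by a constant does not change
\eqref{H}. We thus obtain {\em a model without the tetrahedron property,
with $2N-g$ parameters in each direction, for every curve}. The parameters
are the pairs $(D_i',D_i)$ of linearly equivalent divisors. For $g=0$,
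$N=1$ they are the two points $-e_i,-o_i$, and we recover
\eqref{Hscalar}.

An elliptic model exists already for $N=2$. Fix distinct constants
$a_0,\dots,a_3$. For $v=(v_0,\dots,v_3)$ put
\[
S(v)=\begin{pmatrix}
b_0v_0+\mathrm ib_3v_3&\mathrm ib_1v_1+b_2v_2\\
\mathrm ib_1v_1-b_2v_2&b_0v_0-\mathrm ib_3v_3\end{pmatrix},
\qquad b_n^2=t-a_n ,
\]
and define $Ev=S(v)\epsilon$, $Ov=S(v)\omega$ with independent
$\epsilon,\omega\in\C^2$. Each direction has its own $(b_n)$, $\epsilon$
and $\omega$, which gives three parameters. Since
$\det S(v)=\sum(t-a_n)v_n^2$, on the elliptic quartic
$\sum v_n^2=\sum a_nv_n^2=0$ we have $E=\rho\,O$ with $\rho$ of degree
two. Theorem \ref{T3} applies with $\cL=\cO(1)$, so \eqref{H} is CAC for
generic values of these parameters.

\section{Symmetries}
The model \eqref{H} is invariant under
\[
X\to GX,\qquad E_i\to E_iG^{-1},\qquad O_i\to O_iG^{-1},\qquad G\in GL(V),
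\]
which extends the M\"obius covariance of \eqref{Hscalar}. It is also
invariant when direction $i$ is reversed and $E_i$ is exchanged with
$O_i$. The duality between fields and parameters noticed in \cite{H} has
an echo in Theorem \ref{T2}, where the parameters of one direction must be
solutions in the other two.

For $N\ge2$ the equation determines its transports \eqref{phi} up to
scalars. Fixing first $Y$ and then $X$ in \eqref{phi}, we see that it
determines $(E_i,O_i)$ up to
\begin{equation}\label{amb}
(E_i,O_i)\to(aE_i,\kappa aO_i),\qquad a\in GL_N,\quad\kappa\in\C^\times .
\end{equation}
So $\Gamma$ is an invariant of the equation under constant
fractional-linear changes of the field.

Consider the models above with $N\ge2$ and $N\ge2g+1$. Line bundles of
degree $N$ are very ample, so a generic pair $(\rho_1,\rho_2)$ maps $\cC$
birationally onto a curve of bidegree $(N,N)$. This curve lies in
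$\Gamma$, and therefore equals it. Hence {\em non-isomorphic curves give
inequivalent models}. For $g>0$ none of them reduces to \eqref{Hchart}
with scalar parameters, for which $\Gamma$ is a multiple of a rational
curve. Moreover $\deg\cL(-D_i)\ge2g$, so $D_i$ and $D_i'$ are the base
divisors of the row spaces of $O_i$ and $E_i$. All $2N-g$ parameters are
therefore essential.

We also obtain a characterization of the original equation. Suppose a
square model with $N\ge2$ is invariant under conjugation of $x$, as is any
formula with scalar coefficients. {\em If it lacks the tetrahedron
property, then up to a constant fractional-linear change and transposition
it is either linear or \eqref{Hchart} with scalar $c_i,e_i,o_i$.}

Indeed, in Case 1 of the proof of Theorem \ref{T1}, the subspaces
$\ker E_i$ and $\ker O_i$ are invariant under conjugation, by
\eqref{amb}. So $e_i$ and $o_i$ are scalars. Applying \eqref{amb} again
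shows that $c_i$ commutes with $GL_N$ up to scalars, so it is a scalar
too. If $o_1\ne o_2$, the model is \eqref{Hchart}. Otherwise $L$ maps both
$\ker E_1$ and $\ker O_1$ onto $\ker O_1$, so all the kernels coincide.
Moving them to the span of $\binom10$ makes $\eta_{[i]}$ a constant
multiple of $\eta$, and the equation is linear.

\section{Lax pair}
Let the third direction be auxiliary, with parameters $(E,O)$ satisfying
the conditions of Theorem \ref{T2}. Formula \eqref{GL} gives the
$2N\times2N$ matrices
\[
L_i=\binom{O_i}{O}^{-1}\binom{E_i}{\Lambda_iO},\qquad
\Lambda_i=EX_{[i]}\,(O_iX_{[i]})^{-1}E_iX\,(EX)^{-1}.
\]
By Theorem \ref{T2}, solutions of \eqref{H} satisfy
\[
L_{2[1]}L_1=L_{1[2]}L_2 .
\]
Conversely, $OL_i=\Lambda_iO$, so this relation implies
$\Lambda_{2[1]}\Lambda_1=\Lambda_{1[2]}\Lambda_2$, which is \eqref{H}.

The pair is block triangular, as is the scalar one in \cite{H}. One
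diagonal block is the constant $M_i$ on $\ker O$. The other is
$\Lambda_i$, from which a gauge transformation removes $E$. The proof of
Theorem \ref{T1} shows that triangularity cannot be avoided. In Cases 1
and 3 the matrices $L_i$ preserve a proper subspace that depends only on
$\alpha_3$. Hence for $p,q\ge2$, {\em a model whose CAC Lax matrices have
no common invariant subspace must have the tetrahedron property}.

\section{Summary}
For $p\times q$ matrix fields with $p,q\ge2$, under assumptions (A)--(C),
we have shown the following.
\begin{itemize}
\item Every model without the tetrahedron property is linearizable. It is
either linear or, up to transposition, the projection of \eqref{lin}, in
which case it satisfies the matrix Hietarinta equation \eqref{H}.
\item The nondegenerate square equations \eqref{H} are consistent exactly
when \eqref{crit} holds, and none of them has the tetrahedron property.
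\item Curves of every genus give inequivalent models, with $2N-g$
parameters per direction. The construction yields all nondegenerate
consistent triples with a smooth spectral curve.
\end{itemize}
We have not listed the matrix models with the tetrahedron property, nor
parametrized the rectangular or degenerate systems \eqref{lin}. Theorem
\ref{T1} does not cover scalar or vector fields, because Lemma \ref{L1}
needs both $p\ge2$ and $q\ge2$.

\end{document}
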